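# Necessary and sufficient conditions for difference norms on weighted Besov and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Lee, Seo and Woo gave sufficient conditions under which the Littlewood–Paley norm of an $A_p$-weighted Besov or Triebel–Lizorkin space of generalized smoothness is equivalent to a difference norm. We give conditions that are necessary and sufficient for each individual weight and smoothness function, for all $1<p<\infty$ and $1\le q\le\infty$, endpoints included. As a consequence we lower their smoothness thresholds. We also show that the Besov equivalence can hold at the critical smoothness.

## 1. Introduction

### 1.1 The problem

Throughout, $1<p<\infty$, $1\le q\le\infty$, $w\in A_p(\mathbb R^d)$, and $L\ge1$ is an integer. (The source [CLSW] also allows $p=\infty$, where its spaces are unweighted by definition.) We write $\|\cdot\|$ for the norm of $L^p(w)$, and
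$$R_w=\inf\{t:w\in A_t\},\qquad \Gamma_w=\sup\{t:w\in RH_t\}\in(1,\infty].$$

A measurable $\phi:(0,\infty)\to(0,\infty)$ belongs to $\mathcal I_o(a,L)$ if, for some $\varepsilon>0$,
$$\lambda^{a+\varepsilon}\lesssim \phi(\lambda t)/\phi(t)\lesssim\lambda^{L-\varepsilon}\qquad(t>0,\ \lambda\ge1).\tag{1.1}$$
We always assume $\phi\in\mathcal I_o(0,L)$, and we put $\phi_j=\phi(2^j)$. The model case is $\phi(t)=t^s$ with $0<s<L$.

Let $X$ stand for $B$ or $F$. For a sequence of functions $g=(g_j)$, extended by zero to all $j\in\mathbb Z$, put
$$\|g\|_Y=\big\|(\phi_j\|g_j\|)_j\big\|_{\ell^q}\quad(X=B),\qquad \|g\|_Y=\big\|\,\|(\phi_jg_j)_j\|_{\ell^q}\big\|\quad(X=F).$$

Fix a smooth $\chi$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $S_jf=(\chi(2^{-j}\cdot)\hat f)^\vee$ and $\Delta_j=S_j-S_{j-1}$. Let $\mathbb J$ be $\mathbb N_0$ or $\mathbb Z$. For $j\in\mathbb J$ put $f_j=\Delta_jf$, except that $f_0=S_0f$ when $\mathbb J=\mathbb N_0$. Set
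$$N(f)=\|(f_j)_{j\in\mathbb J}\|_Y.$$
For $\mathbb J=\mathbb N_0$ this is a norm for $X^\phi_{p,q}(w)$, which embeds in $L^p(w)$ because $\sum_{j\ge0}\phi_j^{-1}<\infty$. For $\mathbb J=\mathbb Z$ it is the homogeneous norm.

Let $\mathcal D_hf=f(\cdot+h)-f$, and let $\Omega$ be the closed unit ball or $\mathbb R^d$. Put
$$[f]=\Big\|\phi(1/|h|)\,\|\mathcal D_h^Lf\|\Big\|_{L^q(\Omega,\,dh/|h|^d)}\quad(X=B),$$
$$[f]=\Big\|\,\|\phi(1/|h|)\,\mathcal D_h^Lf\|_{L^q(\Omega,\,dh/|h|^d)}\Big\|\quad(X=F).$$
For $q=\infty$ we take the supremum in $h$ if $X=B$, and the essential supremum if $X=F$. The spaces $\mathcal X^\phi_{p,q}(w)$ and $\mathscr X^\phi_{p,q}(w)$ of [CLSW] have norm $\|f\|+[f]$, with $\Omega$ the unit ball and $\mathbb R^d$ respectively.

The difference norm always dominates $N(f)$ (Lemma 2.2). So the question is whether
$$[f]\lesssim N(f)\qquad\text{for all }f\in L^p(w).\tag{$*$}$$
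There are three versions of this question.

| Problem | $\mathbb J$ | $\Omega$ | Meaning of $(*)$ |
|---|---|---|---|
| local | $\mathbb N_0$ | unit ball | $X^\phi_{p,q}(w)=\mathcal X^\phi_{p,q}(w)$, with equivalent norms |
| global | $\mathbb N_0$ | $\mathbb R^d$ | $X^\phi_{p,q}(w)=\mathscr X^\phi_{p,q}(w)$, with equivalent norms |
| homogeneous | $\mathbb Z$ | $\mathbb R^d$ | the two homogeneous norms are equivalent |

Let $M$ be the Hardy–Littlewood maximal operator. Since $|\Delta_jf|\lesssim Mf$ and $\sum_{j\le0}\phi_j<\infty$,
$$\text{homogeneous }(*)\ \Longrightarrow\ \text{global }(*)\ \Longrightarrow\ \text{local }(*).\tag{1.2}$$

### 1.2 Previous results

For $w=1$ the theory is classical; see Triebel [T] and, for generalized smoothness, Kalyabin–Lizorkin [KL]. For $\phi=t^s$ there is no further restriction when $X=B$. When $X=F$ the range is $s>d(1/p-1/q)_+$; see Stein [St] for $q=2$, Seeger [Se] and [T].

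The main theorem of [CLSW] and its homogeneous companion state that $(*)$ holds in all three problems if $\phi\in\mathcal I_o(a,L)$, where
$$a=\frac dp\Big(R_w+\frac1{\Gamma_w}-1\Big)\quad(X=B),\qquad a=\frac{dR_w}{p}\quad(X=F,\ 1<q<\infty).\tag{1.3}$$
They show that the Besov threshold is sharp for $d=1$ and $w=|x|^\alpha$, $\alpha>0$.

For the local $F$-problem, the better value
$$a=d(R_w/p-1/q)_+\tag{1.4}$$
follows from the characterization by ball means of differences in Hedberg–Netrusov [HN, §1.1]. I regard (1.4) as known.

These are the best general results I know. I know of no earlier necessary and sufficient condition for general $A_p$ weights. The attributions are from memory, as I could not search the literature. None of the results of this subsection is used in the proofs.

### 1.3 New results

Let $\mathcal Q_j$ be the dyadic cubes of side $2^{-j}$. Let $E_j$ be the operator that averages over these cubes, and put $w_j=E_jw$. For $G\ge0$ put $E_j^{(u)}G=(E_jG^u)^{1/u}$. For $u=\infty$ this means the essential supremum on each cube. Define
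$$\tau_Q(h)=\Big(\frac{w(Q+h)}{w(Q)}\Big)^{1/p},\qquad \Omega_j=\{h\in L\Omega:\ |h|>2^{-j-1}\}.$$

**Condition (B)** is
$$\sup_{j\in\mathbb J}\ \sup_{Q\in\mathcal Q_j}\ \phi_j^{-q}\int_{\Omega_j}\phi(1/|h|)^q\,\tau_Q(h)^q\,\frac{dh}{|h|^d}<\infty\qquad\text{if }q<\infty,$$
$$\sup_{h\ne0}\ \phi(1/|h|)^p\sum_{j\in\mathbb J:\ h\in\Omega_j}\phi_j^{-p}\sup_{Q\in\mathcal Q_j}\tau_Q(h)^p<\infty\qquad\text{if }q=\infty.$$

For $\kappa\ge0$, **condition $(G_\kappa)$** is that for some $\varepsilon>0$,
$$\phi_i\,w_i(x)^{1/p}\lesssim2^{-(\kappa+\varepsilon)(j-i)}\phi_j\,w_j(x)^{1/p}\qquad(x\in\mathbb R^d,\ i\le j\text{ in }\mathbb J).$$

**Theorem 1 (Besov spaces).** Let $X=B$.

1. In the local and homogeneous problems, and in the global problem when $q\ge p$, $(*)$ holds if and only if (B) holds.
2. In the local and homogeneous problems, $(G_\kappa)\Rightarrow(*)\Rightarrow(G_0)$, where $\kappa=d\big(\frac1{p\Gamma_w}-\frac1q\big)_+$. In particular, $(*)\Leftrightarrow(G_0)$ when $q\le p\Gamma_w$.

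For $m\ge0$ and $q\ge p$ define
$$K_m=\sup\Big\{\frac{\phi_k}{\phi_{k+m}}\,2^{-md/q}\Big(\frac{w(P)}{w(Q)}\Big)^{1/p}:\ k\in\mathbb J,\ P\in\mathcal Q_k,\ Q\in\mathcal Q_{k+m},\ Q\subset P\Big\}.$$
For $q<p$ let $1/\sigma=1/q-1/p$ and define
$$K_m=\sup_{i\in\mathbb J}\sup_{P\in\mathcal Q_i}\bigg(\frac1{w(P)}\int_P\ \sup_{k\ge i}\Big[\frac{\phi_k}{\phi_{k+m}}\Big(\frac{w_k}{w_{k+m}}\Big)^{1/q}\Big]^\sigma w\,dx\bigg)^{1/\sigma}.$$

**Theorem 2 (Triebel–Lizorkin spaces).** Let $X=F$. In the local and homogeneous problems, $(*)$ holds if and only if $K_m\to0$ as $m\to\infty$.

The remaining global cases need one more condition. It is a discrete Hardy-type inequality that depends on $w$ only through the masses of unit cubes.

**Theorem 3 (remaining global cases).** Let either $X=F$ and $u=q$, or $X=B$, $q<p$ and $u=p$. Then the global $(*)$ holds if and only if the local $(*)$ holds and
$$\|(E_k^{(u)}G)_{k<0}\|_Y\lesssim\|G\|\quad\text{for all }G\ge0\text{ constant on the cubes of }\mathcal Q_0.\tag{T}$$

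To obtain numerical thresholds, let
$$\Lambda_m=\sup\{w(P)/w(Q):\ k\in\mathbb J,\ P\in\mathcal Q_k,\ Q\in\mathcal Q_{k+m},\ Q\subset P\}.$$
This sequence is submultiplicative. Hence the doubling dimension
$$D_w=\lim_m m^{-1}\log_2\Lambda_m=\inf_{m\ge1} m^{-1}\log_2\Lambda_m$$
exists. It depends on $\mathbb J$, and $d\le D_w\le dR_w$ by (W1) below. Put
$$a_B=\frac{D_w-d}p+d\Big(\frac1{p\Gamma_w}-\frac1q\Big)_+,\qquad a_F=\begin{cases}D_w/p-d/q,&q\ge p,\\ d(R_w/p-1/q)_+,&q<p.\end{cases}$$

**Corollary 4.** Consider the local or the homogeneous problem.

1. If $\phi\in\mathcal I_o(a_X,L)$, then $(*)$ holds. With $\mathbb J=\mathbb Z$ this gives $X^\phi_{p,q}(w)=\mathcal X^\phi_{p,q}(w)=\mathscr X^\phi_{p,q}(w)$.
2. Let $\phi=t^s$, and let $w\in A_p$ be arbitrary. If $X=B$ and $q\le p\Gamma_w$, then $(*)$ holds exactly when $s>(D_w-d)/p$. If $X=F$ and $q\ge p$, then $(*)$ holds exactly when $s>D_w/p-d/q$.

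The value $a_B$ never exceeds the one in (1.3). It is strictly smaller if $q$ and $\Gamma_w$ are both finite, or if $D_w<dR_w$. The value $a_F$ is strictly smaller than the one in (1.3) for every finite $q$. For $q<p$ it equals (1.4), but Theorem 2 goes beyond (1.4) in that range too, as part (b) below shows.

**Proposition 5.** Let $\phi=t^s$ with $0<s<L$. The following statements hold in all three problems.

**(a)** Let $w=|x|^\alpha|x-x_0|^{-\beta}$, where $|x_0|=1/2$, $0\le\alpha<d(p-1)$ and $0\le\beta<d$. Then $R_w=1+\alpha/d$, $\Gamma_w=d/\beta$ and $D_w=dR_w$. If $X=B$ and $p\Gamma_w<q<\infty$, then $(*)$ holds exactly when $s\ge a_B$. In all other cases it holds exactly when $s>a_X$.

**(b)** Let $w=|x_1|^\alpha$ with $0<\alpha<p-1$. Then $(*)$ holds exactly in the ranges in the last column.

| Case | Range from (1.3), (1.4) | Exact range |
|---|---|---|
| $B$ | $s>d\alpha/p$ | $s>\alpha/p$ |
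| $F$, $q\ge p$ | $s>d\big(\frac{1+\alpha}p-\frac1q\big)$ | $s>\frac{d+\alpha}p-\frac dq$ |
| $F$, $q<p$ | $s>d\big(\frac{1+\alpha}p-\frac1q\big)_+$ | $s>\big(\frac{1+\alpha}p-\frac1q\big)_+$ |

Part (a) realizes every possible pair $(R_w,\Gamma_w)$. So $a_B$ and $a_F$, with $D_w$ replaced by $dR_w$, are the best thresholds that depend on the weight only through these two indices.

## 2. Tools

The symbol $\varepsilon$ denotes positive constants that may change from line to line. We write $\operatorname{avg}$ for a Lebesgue average. An $L^q$ average with $q=\infty$ means the essential supremum. Put
$$Z_k=\{2^{-k-1}<|h|\le2^{-k}\},\qquad \omega_j(x)=2^{jd}(1+2^j|x|)^{-d-1}.$$
A *step function of level $j$* is a nonnegative function that is constant on each cube of $\mathcal Q_j$. A sequence $(g_j)_{j\in\mathbb J}$ is *adapted* if each $g_j$ is a step function of level $j$. We then write $g_Q$ for the value of $g_j$ on $Q\in\mathcal Q_j$.

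We use the following standard facts [G, AJ, GLY]. The constants in (W1) and (W2) are unchanged when $w$ is translated.

* **(W1)** For $t>R_w$ and cubes $Q\subset P$, we have $w(P)/w(Q)\lesssim(|P|/|Q|)^t$. In particular $w$ is doubling, so its average over $B(x,c2^{-k})$ is comparable to $w_k(x)$ for each fixed $c>0$.
* **(W2)** For some $\delta>0$, $w(A)/w(Q)\lesssim(|A|/|Q|)^\delta$ for all cubes $Q$ and measurable $A\subset Q$.
* **(W3)** $M$ is bounded on $L^{p_1}(v;\ell^{q_1})$ for $1<p_1<\infty$, $1<q_1\le\infty$ and $v\in A_{p_1}$.
* **(W4)** Let $E_k^wG=E_k(Gw)/w_k$ and $M^wG=\sup_kE_k^w|G|$. Then $M^w$ is bounded on $L^{p_1}(w;\ell^{q_1})$ for $1<p_1<\infty$ and $1<q_1\le\infty$.

Lemmas 2.1–2.4 are standard discretization arguments in the tradition of Nikol'skii, Peetre and Frazier–Jawerth.

**Lemma 2.1.** Put $(\Sigma g)_k=\sum_{j\ge k}|g_j|+\sum_{j<k}2^{-(k-j)L}|g_j|$ for $k\in\mathbb Z$. Then
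$$\|\Sigma g\|_Y+\|(\omega_j*|g_j|)_j\|_Y\lesssim\|g\|_Y.$$

*Proof.* By (1.1), for $m\ge0$ the shifts $g\mapsto(g_{k+m})_k$ and $g\mapsto(g_{k-m})_k$ have norms $O(2^{-\varepsilon m})$ and $O(2^{(L-\varepsilon)m})$ respectively. Summing in $m$ bounds $\Sigma$.

Since $\omega_j*|G|\lesssim MG$, the second bound follows from (W3), unless $X=F$ and $q=1$. In that case, for $\zeta\ge0$,
$$\int\sum_j\phi_j(\omega_j*|g_j|)\,\zeta\lesssim\int\sum_j\phi_j|g_j|\,M\zeta .$$
Now use duality and the boundedness of $M$ on $L^{p'}(w^{1-p'})$. ∎

**Lemma 2.2.** For $f\in L^p(w)$, we have $N(f)\lesssim\|f\|+[f]$ if $\mathbb J=\mathbb N_0$, and $N(f)\lesssim[f]$ in the homogeneous problem.

*Proof.* Let $o_k=\operatorname{avg}_{h\in Z_k}|\mathcal D_h^Lf|$. The inequalities of Hölder and Minkowski give $\|(o_k)_{k\in\mathbb J}\|_Y\lesssim[f]$. Also $o_k\lesssim Mf$, so $\|(o_k)_{k<0}\|_Y\lesssim\|f\|$.

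Choose $\theta\in\mathcal S$ with $\int\theta=1$ and $\operatorname{supp}\hat\theta\subset B(0,1/4)$. Put
$$v_j=\int2^{jd}\theta(2^jh)\,\mathcal D_h^Lf\,dh .$$
Splitting the integral into the annuli $Z_k$ gives $|v_j|\lesssim(\Sigma o)_j$. The spectrum of $v_j-(-1)^Lf$ lies in $\{|\xi|\le2^{j-2}\}$, so $|\Delta_jf|=|\Delta_jv_j|\lesssim\omega_j*|v_j|$. Apply Lemma 2.1 and $\|S_0f\|\lesssim\|f\|$. ∎

**Lemma 2.3.** For $f\in L^p(w)$ there are an adapted sequence $g$ and a sequence $(e_k)_{k\in\mathbb Z}$ such that $\|g\|_Y+\|e\|_Y\lesssim N(f)$, $|f|\le\sum_jg_j$ a.e., and
$$|\mathcal D_h^Lf(x)|\lesssim e_k(x)+\sum_{l=1}^L\sum_{j\ge k}g_j(x+lh)\qquad(h\in Z_k).\tag{2.1}$$
Inequality (2.1) holds whenever $x,x+h,\dots,x+Lh$ avoid a fixed null set.

*Proof.* In $L^p(w)$ we have $S_jf\to f$ as $j\to\infty$ and $S_jf\to0$ as $j\to-\infty$. For $f\in C_c^\infty$ this follows by dominated convergence from $|S_jf|\lesssim Mf$, and the general case follows by density. So a subsequence of the partial sums of $\sum_jf_j$ converges to $f$ off a null set.

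Let $f_j^*=\omega_j*|f_j|$. From $f_j=S_{j+1}f_j$ we get
$$|\partial^\gamma f_j(y)|\lesssim2^{j|\gamma|}f_j^*(x)\qquad\text{for }|x-y|\le(L+\sqrt d)2^{-j},\ |\gamma|\le L.$$
Put $g_Q=\sup_Q|f_j|$ for $Q\in\mathcal Q_j$, so that $g_j\lesssim f_j^*$. Put $e=\Sigma f^*$.

Let $h\in Z_k$. For $j<k$ the derivative bound gives $|\mathcal D_h^Lf_j|\lesssim2^{-(k-j)L}f_j^*$. For $j\ge k$, expand the difference into its $L+1$ terms. This proves (2.1). Lemma 2.1 gives the norm bounds. ∎

Fix $\eta\in C_c^\infty((0,1)^d)$ with $0\le\eta\le1$, with $\eta=1$ on some cube, and with $\operatorname{diam}\operatorname{supp}\eta<1/(4L)$. Let $\eta_Q$ be its translated and dilated copy in the dyadic cube $Q$. By doubling,
$$\|\eta_Q(\cdot-z)\|^p\gtrsim w(Q+z)\qquad(z\in\mathbb R^d).\tag{2.2}$$
If $Q\in\mathcal Q_j$ and $|h|>2^{-j-1}/L$, then $\operatorname{diam}\operatorname{supp}\eta_Q<|h|/2$. The translates $\eta_Q(\cdot+lh)$ then have disjoint supports, so
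$$|\mathcal D_h^L\eta_Q(x)|\ge\eta_Q(x+lh)\qquad(0\le l\le L).\tag{2.3}$$

**Lemma 2.4.** Let $g$ be adapted, with finitely many $g_Q\neq0$. For any choice of signs, $f=\sum_Q\pm g_Q\eta_Q$ satisfies $N(f)\lesssim\|g\|_Y$.

*Proof.* Let $\psi_j$ be the part of the sum over $\mathcal Q_j$. Then $|\partial^\gamma\psi_j|\lesssim2^{j|\gamma|}g_j$. For $k\le j$, the $k$-th Littlewood–Paley piece of $\psi_j$ is $O(\omega_k*g_j)$.

The kernel of $\Delta_0$ is a sum of $L$-th order derivatives of Schwartz functions. So for $k>j$ we have $|\Delta_k\psi_j|\lesssim2^{-(k-j)L}\omega_k*g_j$. Thus $|f_k|\lesssim\omega_k*(\Sigma g)_k$, and Lemma 2.1 applies. ∎

**Lemma 2.5.** For measurable $G\ge0$, $k\in\mathbb Z$ and $1\le u<p\Gamma_w$,
$$\|E_k^{(p)}G\|\lesssim\operatorname*{avg}_{h\in Z_k}\|G(\cdot+h)\|,\qquad\Big(\operatorname*{avg}_{|h|\le L2^{-k}}\|G(\cdot+h)\|^u\Big)^{1/u}\lesssim\|E_k^{(p)}G\|.$$
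The same constants work for every translate of $w$. In particular, for $j\ge k$ and $x\in Q\in\mathcal Q_j$,
$$\Big(\frac{w_k(x)}{w_j(x)}\Big)^{1/p}\lesssim\operatorname*{avg}_{Z_k}\tau_Q,\qquad\Big(\operatorname*{avg}_{|h|\le L2^{-k}}\tau_Q^u\Big)^{1/u}\lesssim\Big(\frac{w_k(x)}{w_j(x)}\Big)^{1/p}.\tag{2.4}$$

*Proof.* We have $\|G(\cdot+h)\|^p=\int G(y)^pw(y-h)\,dy$ and $\|E_k^{(p)}G\|^p=\int G^pw_k$. The power mean inequality and the $A_p$ condition give
$$\Big(\operatorname*{avg}_{h\in Z_k}w(y-h)^{1/p}\Big)^p\ge\Big(\operatorname*{avg}_{h\in Z_k}w(y-h)^{-1/(p-1)}\Big)^{1-p}\gtrsim w_k(y).$$
Minkowski's inequality in $L^p(dy)$ now gives the first estimate.

For the second we may assume $u\ge p$. Apply Minkowski's inequality in $L^{u/p}(dh)$, and then the reverse Hölder bound
$$\Big(\operatorname*{avg}_{|h|\le L2^{-k}}w(y-h)^{u/p}\Big)^{p/u}\lesssim w_k(y).$$
Taking $G=1_Q$ gives (2.4). ∎

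**Lemma 2.6.** Let $y_j>0$ for $j\in\mathbb J$, and let $C>1$. Suppose that $\sum_{k\le j}y_k\le Cy_j$ for all $j$, or that $\sum_{j\ge k}y_j^{-1}\le Cy_k^{-1}$ for all $k$. Then $y_k\le C(1-1/C)^{j-k}y_j$ for $k\le j$.

*Proof.* In the first case the sums $s_j=\sum_{k\le j}y_k$ satisfy $s_{j-1}\le(1-1/C)s_j$. In the second case the sums $s_k=\sum_{j\ge k}y_j^{-1}$ satisfy $s_{k+1}\le(1-1/C)s_k$. Iterate. ∎

The next lemma starts from an elementary inequality familiar in dyadic potential theory, for example from work of Cascante, Ortega and Verbitsky.

**Lemma 2.7.** Let $1<u<\infty$, $b_j\ge0$, and let $H_j\ge0$ be functions on a measure space. Suppose that
$$\int H_jH_i^{u-1}\lesssim2^{-\varepsilon(j-i)}(b_i^u+b_j^u)\qquad(i\le j).$$
Then $\int(\sum_jH_j)^u\lesssim\sum_jb_j^u$.

*Proof.* It suffices to treat finite sums. Telescoping gives $(\sum_jH_j)^u\le u\sum_jH_j(\sum_{i\le j}H_i)^{u-1}$. With $\gamma=\varepsilon/(2(u-1))$ we have $\sum_{i\le j}H_i\lesssim\sup_{i\le j}2^{\gamma(j-i)}H_i$. Hence
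$$\Big(\sum_jH_j\Big)^u\lesssim\sum_j\sum_{i\le j}2^{\varepsilon(j-i)/2}H_jH_i^{u-1}.$$
Integrate and sum the geometric series. ∎

## 3. Proof of Theorem 1

For $q<\infty$ put $d\mu(h)=\phi(1/|h|)^q|h|^{-d}dh$. The substitutions $h\mapsto\pm lh$, $1\le l\le L$, change $\mu$ and $\phi(1/|h|)$ only by bounded factors.

### Step 1: $(*)$ implies (B)

Let $Q\in\mathcal Q_j$, $z\in\Omega_j$ and $h=-z/L$. Then $h\in\Omega$, and (2.2) and (2.3) give $\|\mathcal D_h^L\eta_Q\|^p\gtrsim w(Q+z)$. Also $N(\eta_Q)\lesssim\phi_jw(Q)^{1/p}$ by Lemma 2.4. For $q<\infty$, applying $(*)$ to $\eta_Q$ therefore gives (B).

Now let $q=\infty$. Fix $0\ne z\in L\Omega$ and put $h=-z/L$. Take finitely many $j\in\mathbb J$ with $z\in\Omega_j$, and one cube $Q_j\in\mathcal Q_j$ for each.

The map $\pi(x)=x\cdot h/|h|^2$ sends $\operatorname{supp}\eta_{Q_j}$ into $[n_j/2,\,n_j/2+1)$ for some integer $n_j$. Split the indices into classes according to $n_j$ modulo $2(L+1)$. For one class $I$ put
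$$f=\sum_{j\in I}\phi_j^{-1}w(Q_j)^{-1/p}\eta_{Q_j}.$$
Then $N(f)\lesssim1$ by Lemma 2.4. Since $\pi(x+lh)=\pi(x)+l$, the functions $f(\cdot+lh)$, $0\le l\le L$, have disjoint supports. The terms of $f$ are nonnegative, so (2.2) gives
$$\|\mathcal D_h^Lf\|^p\ge\|f(\cdot-z)\|^p\gtrsim\sum_{j\in I}\phi_j^{-p}\tau_{Q_j}(z)^p .$$
Apply $(*)$, add over the $2(L+1)$ classes, and take the supremum over all choices. This gives (B).

### Step 2: (B) implies $(G_0)$

Fix $x$, and let $Q_j\in\mathcal Q_j$ contain $x$. Note that $Z_k\subset\Omega_j$ for $k\le j$ in $\mathbb J$.

If $q<\infty$, then (B), Jensen's inequality and (2.4) give $\sum_{k\le j}y_k\lesssim y_j$ for $y_k=\phi_k^qw_k(x)^{q/p}$.

If $q=\infty$, average (B) over $h\in Z_k$, using the cubes $Q_j$. By Jensen's inequality and (2.4), $\sum_{j\ge k}y_k/y_j\lesssim1$ for $y_k=\phi_k^pw_k(x)$.

The constants do not depend on $x$, so Lemma 2.6 gives $(G_0)$.

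If $G$ is a step function of level $j$, then $\int G^pw_j=\|G\|^p$. So $(G_0)$ implies
$$\phi_i\|E_i^{(p)}G\|\lesssim2^{-\varepsilon(j-i)}\phi_j\|G\|\qquad(i\le j\text{ in }\mathbb J).\tag{3.1}$$

### Step 3: an estimate at one scale

Assume (B) and $q<\infty$. We claim that every step function $G$ of level $j\in\mathbb J$ satisfies
$$\Big(\int_{\Omega_j}\|G(\cdot+h)\|^q\,d\mu(h)\Big)^{1/q}\lesssim\phi_j\|G\|.\tag{3.2}$$

If $q\ge p$, write $\|G(\cdot+h)\|^p=\sum_{Q\in\mathcal Q_j}G_Q^p\,w(Q)\,\tau_Q(-h)^p$. The triangle inequality in $L^{q/p}(\Omega_j,\mu)$ and (B) give (3.2).

If $q<p$, we are in the local or homogeneous problem. In these problems $\Omega_j$ is covered by the sets $\{2^{-k-1}<|h|\le L2^{-k}\}$ with $k\in\mathbb J$, $k\le j$. Hence, for any finite $q$ and any $H\ge0$,
$$\int_{\Omega_j}H\,d\mu\lesssim\sum_{k\in\mathbb J,\ k\le j}\phi_k^q\operatorname*{avg}_{|h|\le L2^{-k}}H.\tag{3.3}$$
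Now (3.2) follows from (3.3), Lemma 2.5 with $u=q$, and (3.1).

### Step 4: (B) implies $(*)$ when $q<\infty$

If $h\in Z_k\cap\Omega$ and $j\ge k$, then $lh\in\Omega_j$ for $1\le l\le L$. By Lemma 2.3 it therefore suffices, for any $q\le\infty$, to prove that adapted sequences satisfy
$$\Big\|\phi(1/|h|)\,\Big\|\sum_{j\in\mathbb J}1_{\Omega_j}(h)\,g_j(\cdot+h)\Big\|\,\Big\|_{L^q(dh/|h|^d)}\lesssim\|g\|_Y.\tag{3.4}$$

Let $q<\infty$. Put $H_j(h)=1_{\Omega_j}(h)\|g_j(\cdot+h)\|$ and $b_j=\phi_j\|g_j\|$. By (3.2), $\|H_j\|_{L^q(\mu)}\lesssim b_j$. This proves (3.4) for $q=1$.

For $q>1$ we show that the $H_j$ are almost disjoint. Fix $i\le j$ and put
$$W(h)=H_i(h)^{q-1}\phi(1/|h|)^q|h|^{-d}.$$
If $h,h'\in\Omega_i$ and $|h-h'|\le2^{-i}$, then $|h|\simeq|h'|$, and $w(Q-h)\simeq w(Q-h')$ for all $Q\in\mathcal Q_i$. Thus $W(h)\simeq W(h')$.

The set $\Omega_i$ is a spherical shell of width at least $2^{-i-1}$. So $|\Omega_i\cap B(h,2^{-i})|\gtrsim2^{-id}$ for $h\in\Omega_i$. It follows that $W(h)\lesssim\operatorname{avg}_{B(h,2^{-i})}W$ for all $h$. By Fubini's theorem,
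$$\int H_jH_i^{q-1}d\mu\lesssim\int\Big(\operatorname*{avg}_{|z|\le2^{-i}}\|g_j(\cdot+h+z)\|\Big)W(h)\,dh .$$

Lemma 2.5, applied to the weight $w(\cdot-h)$, bounds the inner average by $C\|(E_i^{(p)}g_j)(\cdot+h)\|$. The function $E_i^{(p)}g_j$ is a step function of level $i$. So Hölder's inequality, (3.2) at level $i$, and (3.1) give
$$\int H_jH_i^{q-1}d\mu\lesssim\phi_i\|E_i^{(p)}g_j\|\,b_i^{q-1}\lesssim2^{-\varepsilon(j-i)}b_jb_i^{q-1}.$$
Lemma 2.7 yields $\|\sum_jH_j\|_{L^q(\mu)}\lesssim\|g\|_Y$, which proves (3.4).

### Step 5: (B) implies $(*)$ when $q=\infty$

We prove (3.4) with the supremum over all $h$. Normalize so that $\sup_j\phi_j\|g_j\|\le1$. Fix $h\neq0$, put $v=w(\cdot-h)$, and consider only indices $j\in\mathbb J$ with $h\in\Omega_j$. Let
$$b_j=\phi_j^{-1}\sup_{Q\in\mathcal Q_j}\tau_Q(-h).$$
A step function $G$ of level $j$ satisfies $\|G\|_{L^p(v)}\le b_j\phi_j\|G\|$. Together with (3.1), this gives for $i\le j$
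$$\|g_j\|_{L^p(v)}\le b_j,\qquad\|E_i^{(p)}g_j\|_{L^p(v)}\lesssim\lambda^{-2}b_i,\qquad\text{where }\lambda=2^{\varepsilon(j-i)/2}.$$

Let $A=\{g_j>\lambda E_i^{(p)}g_j\}$. By Chebyshev's inequality, $|A\cap P|\le\lambda^{-p}|P|$ for each $P\in\mathcal Q_i$. Since $g_i$ is constant on these cubes, (W2) gives $\|g_i1_A\|_{L^p(v)}\lesssim\lambda^{-\delta}b_i$. Applying Hölder's inequality separately off $A$ and on $A$, we get
$$\int g_jg_i^{p-1}v\lesssim\lambda^{-1}b_i^p+\lambda^{-\delta(p-1)}b_jb_i^{p-1}.$$
Lemma 2.7 with $u=p$, followed by (B), gives
$$\Big\|\sum_jg_j(\cdot+h)\Big\|^p\lesssim\sum_jb_j^p\lesssim\phi(1/|h|)^{-p}.$$
This proves (3.4) and completes part 1.

### Step 6: $(G_\kappa)$ implies (B) in the local and homogeneous problems

Let $\varepsilon$ be as in $(G_\kappa)$. Choose $u\in[1,q]$ with $u<p\Gamma_w$ and $d(1/u-1/q)<\kappa+\varepsilon/2$.

Let $Q\in\mathcal Q_j$ and $k\le j$ in $\mathbb J$. The function $\tau_Q$ varies by a bounded factor on balls of radius $2^{-j}$. So its supremum over $\{|h|\le L2^{-k}\}$ is at most $C2^{(j-k)d/u}$ times its $L^u$ average over that ball. Interpolating, and then using (2.4) and $(G_\kappa)$, we get for $x\in Q$
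$$\frac{\phi_k}{\phi_j}\Big(\operatorname*{avg}_{|h|\le L2^{-k}}\tau_Q^q\Big)^{1/q}\lesssim2^{(j-k)d(1/u-1/q)}\frac{\phi_kw_k(x)^{1/p}}{\phi_jw_j(x)^{1/p}}\lesssim2^{-\varepsilon(j-k)/2}.$$

For $q<\infty$, sum in $k$ using (3.3). For $q=\infty$ the bound holds pointwise in $h$. Given $0\ne h\in L\Omega$, take the least $k\in\mathbb J$ with $h\in\Omega_k$. Then $2^{-k-1}<|h|\le L2^{-k}$, and we sum over $j\ge k$. In both cases (B) follows. With part 1 and Step 2, this proves part 2. ∎

## 4. Proof of Theorem 2

For an adapted sequence $g$ and $m\ge0$, define an adapted sequence by
$$(T^mg)_k=E_k^{(q)}g_{k+m}\qquad(k\in\mathbb J).$$
Let $\rho_m$ be the best constant in $\|T^mg\|_Y\le\rho_m\|g\|_Y$. Since $T^mT^n=T^{m+n}$, we have $\rho_{m+n}\le\rho_m\rho_n$. Also $\rho_1<\infty$, because $(T^1g)_k\lesssim\omega_k*g_{k+1}$. So if $\rho_m\to0$, then $\rho_m$ decays exponentially.

We show that $(*)$, $\rho_m\to0$ and $K_m\to0$ are equivalent. Note that
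$$[f]\simeq\Big\|\Big(\big(\operatorname*{avg}_{h\in Z_k}|\mathcal D_h^Lf|^q\big)^{1/q}\Big)_{k:\,Z_k\subset\Omega}\Big\|_Y.\tag{4.1}$$
In the local and homogeneous problems, $Z_k\subset\Omega$ exactly when $k\in\mathbb J$.

### Step 1: $\rho_m\to0$ implies $(*)$

The ball $B(x,L2^{-k})$ meets boundedly many cubes of $\mathcal Q_k$. Hence, for $G\ge0$ and $1\le l\le L$,
$$\Big(\operatorname*{avg}_{h\in Z_k}G(x+lh)^q\Big)^{1/q}\lesssim\omega_k*E_k^{(q)}G(x).\tag{4.2}$$
Take $g$ and $e$ from Lemma 2.3. By (2.1), (4.1), (4.2) and Lemma 2.1,
$$[f]\lesssim\|e\|_Y+\sum_{m\ge0}\|T^mg\|_Y\lesssim N(f).$$

### Step 2: a consequence of $(*)$

Let $t=\max(2,q)$, and define
$$(Ug)_k=\big\|(E_k^{(q)}g_j)_{j\ge k}\big\|_{\ell^t}\qquad\text{for all $k$ with }Z_k\subset\Omega .$$
We claim that, in any of the three problems, $(*)$ implies
$$\|Ug\|_Y\lesssim\|g\|_Y\qquad\text{for adapted }g.\tag{4.3}$$

By monotone convergence we may assume that only finitely many $g_Q$ are nonzero. Let $f=\sum_Q\pm g_Q\eta_Q$ with independent random signs, and put $\tilde g_j=\sum_{Q\in\mathcal Q_j}g_Q\eta_Q$. For $h\in Z_k$, Khintchine's inequality and (2.3) give
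$$\mathbb E\,|\mathcal D_h^Lf(x)|\gtrsim\Big(\sum_Qg_Q^2|\mathcal D_h^L\eta_Q(x)|^2\Big)^{1/2}\ge\big\|(\tilde g_j(x+h))_{j\ge k}\big\|_{\ell^t}.\tag{4.4}$$
Put
$$V_k(x)=\Big\|\Big(\big(\operatorname*{avg}_{h\in Z_k}\tilde g_j(x+h)^q\big)^{1/q}\Big)_{j\ge k}\Big\|_{\ell^t}.$$
Since $t\ge q$, Minkowski's inequality bounds $V_k(x)$ by the $L^q$ average over $Z_k$ of the right side of (4.4). So (4.1), the triangle inequality, $(*)$ and Lemma 2.4 give
$$\|V\|_Y\lesssim\mathbb E\,[f]\lesssim\|g\|_Y .$$

Cover $\overline{B(0,\sqrt d)}$ by finitely many translates $z_\nu+Z_0$. If $x,y\in P\in\mathcal Q_k$, then $P\subset\bigcup_\nu(y+2^{-k}z_\nu+Z_k)$. Moreover $E_k^{(q)}\tilde g_j=\|\eta\|_{L^q}E_k^{(q)}g_j$ for $j\ge k$. Therefore
$$(Ug)_k(x)\lesssim\sum_\nu V_k(y+2^{-k}z_\nu).$$
Averaging over $y\in P$ gives $(Ug)_k\lesssim\omega_k*V_k$. Lemma 2.1 now proves (4.3).

### Step 3: the case $q\ge p$

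Assume $(*)$. Fix $x$, and let $P_k\in\mathcal Q_k$ contain $x$. Apply (4.3) with $g_j=1_{P_j}$ for a single $j$ and all other entries zero. Then $(Ug)_k=2^{-(j-k)d/q}1_{P_k}$ for $k\le j$.

The sets $P_k\setminus P_{k+1}$ are disjoint, and $w(P_k\setminus P_{k+1})\simeq w(P_k)$. So
$$\sum_{k\in\mathbb J,\ k\le j}y_k\lesssim y_j,\qquad\text{where }y_k=\phi_k^p2^{kdp/q}w(P_k).$$
Since $K_m^p=\sup_{x,k}y_k/y_{k+m}$, Lemma 2.6 gives $K_m\to0$.

Conversely, suppose $K_m\to0$. The sequence $K_m$ is finite and submultiplicative, so it decays exponentially. Let $0<u<p$. On $P\in\mathcal Q_k$, with $Q$ running over the subcubes of $P$ in $\mathcal Q_{k+m}$,
$$(T^mg)_k\le2^{-md/q}\Big(\sum_Qg_Q^u\Big)^{1/u}\le2^{-md/q}\max_Q\Big(\frac{w(P)}{w(Q)}\Big)^{1/u}\big(M^w(g_{k+m}^u)\big)^{1/u}.$$
By (W4) with exponents $p/u$ and $q/u$,
$$\rho_m\lesssim_uK_m\Lambda_m^{1/u-1/p}.$$
Since $\Lambda_m\lesssim2^{mdp}$, taking $u$ close to $p$ gives $\rho_m\to0$. Step 1 then gives $(*)$.

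### Step 4: the case $q<p$

**First, $(*)$ implies $\rho_m\to0$.** The argument is modelled on the Datko–Pazy stability theorem for semigroups. Here $q\le t<\infty$, so Minkowski's inequality gives
$$(T^nUg)_k^t\ge\sum_{i\ge0}(T^{n+i}g)_k^t .$$
Summing over $n\ge0$, we get $(UUg)_k^t\ge(m+1)(T^mg)_k^t$ for every $m$. Two applications of (4.3) give $\rho_m\lesssim(m+1)^{-1/t}$.

**It remains to prove $\rho_m\simeq K_m$, uniformly in $m$.** Put $r=p/q>1$, so that $\sigma=qr'$. Define
$$\theta_k=\frac{\phi_k^qw_k}{\phi_{k+m}^qw_{k+m}},\qquad\Theta\zeta=\sup_{k\in\mathbb J}\theta_kE_k^w\zeta\quad(\zeta\ge0).$$
Let $C_\Theta$ be the norm of $\Theta$ on $L^{r'}(w)$. We show that $\rho_m^q\simeq C_\Theta\simeq K_m^q$.

With $G_j=\phi_j^qg_j^q$, we have $\|g\|_Y^q=\|\sum_jG_j\|_{L^r(w)}$. The functions $G_{k+m}$, $\theta_k$ and $E_k^w\zeta$ are constant on the cubes of $\mathcal Q_{k+m}$. Using this and the self-adjointness of $E_k$, we obtain
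$$\int\sum_k\phi_k^q(T^mg)_k^q\ \zeta\,w=\int\sum_kG_{k+m}\,\theta_k\,(E_k^w\zeta)\,w .\tag{4.5}$$
Hölder's inequality and duality give $\rho_m^q\le C_\Theta$.

For the converse, take any functions $\gamma_k\ge0$ with $\|\sum_k\gamma_k\|_{L^r(w)}\le1$. Put $G_{k+m}=E_{k+m}^w\gamma_k$, and let any remaining $G_j$ be zero. This defines an adapted $g$. By duality and the boundedness of $M^w$ on $L^{r'}(w)$, we have $\|\sum_jG_j\|_{L^r(w)}\lesssim1$. The right side of (4.5) equals $\int\sum_k\gamma_k\theta_k(E_k^w\zeta)w$. Its supremum over all such $(\gamma_k)$ is $\|\Theta\zeta\|_{L^{r'}(w)}$. Hence $C_\Theta\lesssim\rho_m^q$.

Testing $\Theta$ on $\zeta=1_P$ gives $K_m^q\le C_\Theta$.

The reverse bound follows by Sawyer's argument [Sa]. By monotone convergence we may restrict the supremum in $\Theta$ to $k\ge k_0$, for some $k_0\in\mathbb J$. For $n\in\mathbb Z$, let $\mathcal P_n$ be the maximal cubes of $\bigcup_{k\ge k_0}\mathcal Q_k$ on which the $w$-average of $\zeta$ exceeds $2^n$. Write $i(P)$ for the level of $P$.

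If $2^n<E_k^w\zeta(x)\le2^{n+1}$, then $x$ lies in some $P\in\mathcal P_n$ with $i(P)\le k$. Thus
$$(\Theta\zeta)^{r'}\le\sum_n2^{(n+1)r'}\sum_{P\in\mathcal P_n}1_P\sup_{k\ge i(P)}\theta_k^{r'} .$$
Integrating, and using the definition of $K_m$ and (W4),
$$\int(\Theta\zeta)^{r'}w\le K_m^\sigma\sum_n2^{(n+1)r'}w(\{M^w\zeta>2^n\})\lesssim K_m^\sigma\int\zeta^{r'}w .$$
So $C_\Theta\lesssim K_m^q$. Together with Step 1, this proves Theorem 2. ∎

## 5. Proof of Theorem 3

**Necessity.** The local $(*)$ follows from (1.2). For $X=F$, condition (T) is (4.3) in the global problem, applied with $g_0=G$ and all other entries zero.

For $X=B$ we may assume that $G$ has bounded support. Take the same $g$, and the random function $f$ from Step 2 of Section 4. By (4.4), $\mathbb E|\mathcal D_h^Lf|\gtrsim\tilde g_0(\cdot+h)$ for $|h|>1$. So Lemma 2.4, $(*)$ and Lemma 2.5 give
$$\|G\|\gtrsim\mathbb E\,[f]\gtrsim\Big\|\Big(\phi_k\operatorname*{avg}_{h\in Z_k}\|\tilde g_0(\cdot+h)\|\Big)_{k<0}\Big\|_{\ell^q}\gtrsim\|(E_k^{(p)}\tilde g_0)_{k<0}\|_Y .$$
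Since $E_k^{(p)}\tilde g_0=\|\eta\|_{L^p}E_k^{(p)}G$, this is (T).

**Sufficiency.** Let $N(f)<\infty$, take $g$ from Lemma 2.3, and put $G=E_0^{(u)}|f|$. Then $G\le\sum_{j\ge0}E_0^{(u)}g_j$. The local $(*)$ implies
$$\|E_0^{(u)}g_j\|\lesssim2^{-\varepsilon j}\|g\|_Y,$$
by (3.1) if $X=B$, and by the decay of $\rho_j$ if $X=F$. Hence $\|G\|\lesssim N(f)$.

For $k<0$ we have $E_k^{(u)}|f|=E_k^{(u)}G$. Expand $\mathcal D_h^Lf$ into its $L+1$ terms. Apply Lemma 2.5 if $X=B$, and (4.2) with Lemma 2.1 if $X=F$. The contribution of $|h|>1$ to $[f]$ is then at most a constant times
$$\|f\|+\|(E_k^{(u)}G)_{k<0}\|_Y\lesssim N(f).$$
The contribution of $|h|\le1$ is controlled by the local $(*)$. ∎

## 6. Thresholds and examples

### Proof of Corollary 4

For every $\gamma>0$ we have $2^{mD_w}\le\Lambda_m\lesssim_\gamma2^{m(D_w+\gamma)}$. Also
$$\sup_{k\in\mathbb J}\sup_x\frac{w_k(x)}{w_{k+m}(x)}=2^{-md}\Lambda_m .$$

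For $X=B$, it follows that $\phi\in\mathcal I_o(a_B,L)$ implies $(G_\kappa)$. For $\phi=t^s$, condition $(G_0)$ is equivalent to $s>(D_w-d)/p$. Apply Theorem 1(2).

For $X=F$ and $q\ge p$, the condition $\phi\in\mathcal I_o(a_F,L)$ gives $K_m\to0$. For $\phi=t^s$ we have $K_m=2^{-m(s+d/q)}\Lambda_m^{1/p}$, which tends to zero exactly when $s>a_F$. Apply Theorem 2.

For $X=F$ and $q<p$, take $0<u<\min(q,p/R_w)$. Then
$$(T^mg)_k\lesssim2^{md(1/u-1/q)}\big(M(g_{k+m}^u)\big)^{1/u}.$$
Since $w\in A_{p/u}$, (W3) gives $\rho_m\lesssim_u2^{-m(a_F+\varepsilon)}2^{md(1/u-1/q)}$. This tends to zero when $u$ is close to $\min(q,p/R_w)$. Apply Step 1 of Section 4. ∎

### Proof of Proposition 5

By (1.2), it suffices to prove sufficiency in the homogeneous problem and necessity in the local problem.

**(a)** Let $Q$ be a cube of side $\ell$, and let $x\in Q$. For every real $\nu$ such that $w^\nu$ is locally integrable,
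$$\operatorname*{avg}_Qw^\nu\simeq(\ell+|x|)^{\alpha\nu}(\ell+|x-x_0|)^{-\beta\nu}.\tag{6.1}$$
For the upper bound, estimate the factor with nonnegative exponent by its supremum on $Q$. For the lower bound, estimate the other factor by its infimum.

Local integrability holds exactly when $\alpha\nu>-d$ and $\beta\nu<d$. So (6.1) gives $w\in A_p$, $R_w=1+\alpha/d$ and $\Gamma_w=d/\beta$. The cubes $[0,2^{-j})^d$ show that $D_w\ge d+\alpha$. Hence $D_w=dR_w$ for both choices of $\mathbb J$. Corollary 4 gives $(*)$ for $s>a_X$.

*Necessity for $X=F$.* For every $q$ we have $K_m\ge2^{-m(s+d/q)}\Lambda_m^{1/p}$. When $q<p$, this follows by keeping only $k=i$ in the definition of $K_m$ and integrating over a single cube of $\mathcal Q_{i+m}$. So $(*)$ forces $s>dR_w/p-d/q$. Since $s>0$, this means $s>a_F$.

*Necessity for $X=B$.* Corollary 4 covers $q\le p\Gamma_w$. Let $q>p\Gamma_w$, so that $a_B=(\alpha+\beta)/p-d/q$. For large $j$, $Q=[0,2^{-j})^d$ and $|h-x_0|\le2^{-j}$, formula (6.1) gives $\tau_Q(h)^p\simeq2^{j(\alpha+\beta)}$. If $q<\infty$, (B) therefore forces $s\ge a_B$. If $q=\infty$, taking $h=x_0$ in (B) forces $\sum_j2^{j(\alpha+\beta-sp)}<\infty$, that is, $s>a_B$.

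*The endpoint.* Let $p\Gamma_w<q<\infty$ and $s=a_B$. Put $\nu=q/p$, so that $\beta\nu>d$ and $sq=\alpha\nu+\beta\nu-d$. Let $x\in Q$, where $Q$ has side $\ell$, and put $\lambda=|x-x_0|$. By (6.1), for $|h|>\ell/2$,
$$\tau_Q(h)^q\lesssim\Big(\frac{|h|}\ell\Big)^{\alpha\nu}\Big(\frac{\ell+\lambda}{\ell+|x+h-x_0|}\Big)^{\beta\nu}.$$
Condition (B) asks for $\int_{|h|>\ell/2}|h|^{-sq-d}\tau_Q(h)^q\,dh\lesssim\ell^{-sq}$. We split the integral into two regions.

Where $|x+h-x_0|\ge\lambda/2$, the last factor is bounded. This region contributes $O(\ell^{-sq})$, because $sq>\alpha\nu$.

On the remaining region, $|h|\simeq\lambda\gtrsim\ell$. Since $\beta\nu>d$, its contribution is at most a constant times
$$\lambda^{-sq-d}(\lambda/\ell)^{\alpha\nu}\lambda^{\beta\nu}\ell^{\,d-\beta\nu}=\ell^{-sq}.$$
So (B) holds in the homogeneous problem, and Theorem 1 gives $(*)$.

**(b)** Here $R_w=1+\alpha$ and $\Gamma_w=\infty$. Also $w_k(x)\simeq(2^{-k}+|x_1|)^\alpha$, so $D_w=d+\alpha$ for both choices of $\mathbb J$. Corollary 4(2) gives the first two rows of the table.

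Let $q<p$. Since $w$ depends only on $x_1$, the number $K_m$ is the same as in dimension one. There, Corollary 4(1) and Theorem 2 give $K_m\to0$ for $s>\big(\frac{1+\alpha}p-\frac1q\big)_+$.

Conversely, take $P=[0,1)^d$ and $k=0$ in the definition of $K_m$, and integrate only over $x_1<2^{-m}$. This gives
$$K_m\gtrsim2^{-ms}\,2^{m\alpha/q}\,2^{-m(1+\alpha)/\sigma}=2^{m\left(\frac{1+\alpha}p-\frac1q-s\right)} .$$
Theorem 2 now gives the third row. ∎
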